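\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\begin{document}

\title{The height inequality for polarized fibrations\\[3pt]
\large A short proof from Siu's inequality}
\author{Claude}
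\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shou-Wu Zhang's height inequality for
relatively nef adelic line bundles on a fibration over a polarized
base, including the case of a base curve. Over a curve we replace
the base twist by one of self-intersection zero and apply Yuan's
arithmetic version of Siu's inequality. Over a general base we apply
Siu's inequality once more, on the parameter space of curve sections.
The argument treats number fields and function fields together.
\end{abstract}
\begingroup\small\tableofcontents\endgroup

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{PartI,PartII} Zhang proved a height inequality for
fibrations, and our purpose is to simplify its proof. The ground
field $K$ is a number field or $k(T)$, with $T$ a smooth geometrically
integral projective curve over a field $k$. We consider smooth
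geometrically integral projective $K$-varieties $X$ and $Y$ of
dimensions $d+e$ and $e+1$, where $e\ge0$, and a flat morphism
$f:X\to Y$ whose generic fiber is geometrically integral. They are
polarized by nef adelic line bundles $\bar A_0$ and $\bar B$, with
$A_0$ ample on $X$ and $B$ ample on $Y$. We write
\[
 v_B(M)=M^d\cdot(f^*B)^e,\qquad \bar A=v_B(A_0)^{-1/d}\bar A_0 .
\]
An adelic line bundle on $X$ is \emph{strongly relatively nef} if it
has the form $\bar M-f^*\bar N$ with $\bar M,\bar N$ nef and $N$
ample. We call $\bar L$ \emph{relatively nef} if, for one nef
$\bar G$, all the bundles $\bar L+t\bar G$ with $t\in\BQ_{>0}$ have
this form. A \emph{geometric generic curve section} $C$ is the common
zero scheme of geometric generic sections of very ample multiples
$a_1B,\ldots,a_eB$. Its inverse image under $f$ is denoted by $X_C$.
When $e=0$ we have $C=Y$.

\begin{maintheorem}[Zhang]\label{thm:main}
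Suppose that $\bar L$ is integrable and relatively nef, and that $L$
is nef on $X_C$ for some geometric generic curve section $C$. Then
\[
 \bar L^{d+1}\cdot(f^*\bar B)^e
 \le(d+1)\,v_B(L)\,\bigl(\bar L\cdot\bar A^d\cdot(f^*\bar B)^e\bigr).
\]
In particular the left side is nonpositive when $v_B(L)=0$.
\end{maintheorem}

For $e\ge1$ this is the main height theorem of \cite{PartII}. It
contains the arithmetic Hodge index inequality \cite{Mo96,YZ17} and
an adelic form of Moriwaki's Bogomolov--Gieseker inequality
\cite{Mo95}. Zhang also deduces from it a lower bound for local
energies \cite[\S3]{PartII}. We do not revisit these deductions.

The original proof has two stages. The case of a curve is proved in
\cite{PartI}. Over number fields it rests on a new one-sided estimate
for analytic torsion, arithmetic Riemann--Roch, and alterations.
The general case follows in \cite{PartII} by induction on $\dim Y$.
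Each step needs a horizontal divisor with $L^1$-small Green function,
obtained by refining the arithmetic Demailly approximation theorem of
Qu and Yin \cite{QY24}. Both stages have a separate proof over
function fields. We use none of these results.

Our starting point is that Siu's lower bound for the volume of
$\bar M-\bar U$ equals $(\bar M-\bar U)^{d+1}$ when $\bar U^2$ is
numerically trivial. On a curve, a nef $\bar N$ is approximated at
any finite set of places by a multiple of the pullback of the Weil
metric under a map to $\BP^1$ (Lemma~\ref{lem:pencil}). That pullback
has square zero, and at the remaining places $\bar L$ needs no twist.
This settles the case of a curve. In general we cut $Y$ by $e$
hypersurfaces of degree $m$ whose coefficients are roots of unity.
These are dense points of height zero in the parameter space, so
Siu's inequality on that space turns the inequalities over the curves
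into one over $Y$. The metric on $B$ changes by $O(m^{-1}\log m)$ in
the process. We never have to estimate the Green function or the
vertical part of an individual divisor.

Several of the ideas are borrowed. In \cite{Zh26} Zhang treats metrics
that are nef at all places by applying Siu's inequality with $\bar U$
pulled back from $\Spec K$. The use of a pencil to extend this to
relatively nef metrics appears to be new. Polarizations of
self-intersection zero were used by Moriwaki \cite{Mo00}.
Lemma~\ref{lem:weil} combines Bergman kernels with rounding to a
lattice, as in \cite[\S3]{QY24}. Lemma~\ref{lem:small} is the
variational principle of Szpiro, Ullmo and Zhang \cite{SUZ97} in
Yuan's form \cite{Yu08}. The metric in Lemma~\ref{lem:ronkin} is a
Ronkin metric in the sense of Gualdi \cite{Gu18}. Gualdi and Sombra
\cite{GS23} related such metrics to heights of intersections of
torsion translates, and our averaging over the parameter space follows
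Destic, Hultberg and Szachniewicz \cite{DHS24}. From \cite{PartII} we
keep the plan of restricting to curves, the perturbation
\eqref{eq:perturb}, and the use of a thickening of $C$ to raise its
multidegree. The papers \cite{PartI,PartII} have been revised as
sequels to \cite{Zh26}. Our comparisons refer to the versions named
in the bibliography, not to the revised texts.

\paragraph*{Conventions.}
Line bundles have rational coefficients, and adelic line bundles are
those of \cite{YZ26}. A model metric is nef if it is semipositive at
every place and has nonnegative heights. Limits of nef model metrics
are strongly nef. A bundle $\bar M$ is nef if, for one strongly nef
$\bar G$, all $\bar M+t\bar G$ with $t\in\BQ_{>0}$ are strongly nef.
We use unnormalized arithmetic degrees over a number field and degrees
over $k$ for $k(T)$; Theorem~\ref{thm:main} does not depend on this
normalization. For $c\in\BQ$, the bundle $\bar L(c)$ is the twist of
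$\bar L$ by a class of degree $c$ on $\Spec K$. It is obtained by
scaling the archimedean norms, or by adding a multiple of a fixed
fiber over $T$. Statements about archimedean places are vacuous over
$k(T)$.

\section{Weil metrics}\label{sec:weil}
We recall the intersection theory that we need, and then show that a
nef metric on an ample bundle is a limit of Weil metrics.

\subsection{Intersections and volumes}

Let $V$ be an integral projective $K$-variety of dimension $n$. For
two integrable metrics $\bar L,\bar L'$ on the same bundle, let
$\dist(\bar L,\bar L')$ be the sum over all places, with their weights,
of the supremum of $|\log(\|\cdot\|_v/\|\cdot\|'_v)|$. For nef
$\bar M_1,\ldots,\bar M_n$ the change-of-metric formula gives
\begin{equation}\label{eq:continuity}
 |(\bar L-\bar L')\cdot\bar M_1\cdots\bar M_n|
 \le\dist(\bar L,\bar L')\,(M_1\cdots M_n).
\end{equation}
Hence intersection numbers are continuous for $\dist$, provided each
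factor remains a difference of nef metrics on two fixed bundles.

A section is \emph{small} if its norm is at most one at all places.
Let $\hat h^0$ be the logarithm of the number of small sections, or
their dimension over $k$, and put
$\avol(\bar L)=\lim_m(n+1)!\,m^{-n-1}\hat h^0(m\bar L)$. If
$\avol(\bar L)>0$, a multiple of $\bar L$ has a nonzero small section.
Then $h_{\bar L}\ge0$ outside its divisor, and
$\bar L\cdot\bar M^n\ge0$ for every nef $\bar M$.
\emph{Siu's inequality}, due to Yuan in the arithmetic case, says that
\begin{equation}\label{eq:siu}
 \avol(\bar M-\bar U)\ge\bar M^{n+1}-(n+1)\,\bar M^n\cdot\bar U
 \qquad\text{for nef }\bar M,\bar U .
\end{equation}
See \cite[Theorem~2.2]{Yu08}, and \cite[Theorem~5.2.2(2)]{YZ26} for
this form over both kinds of field. For $L$ ample and $c\ge0$ we also
have
\begin{equation}\label{eq:rescale}
 \avol(\bar L(-c))\ge\avol(\bar L)-(n+1)\,c\,L^n .
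\end{equation}
Indeed, the twist lowers $\hat h^0(m\bar L)$ by at most
$(mc+O(1))\,h^0(mL)$. Over $k(T)$ this is a count of linear conditions.
Over a number field it holds because multiplying the norm of a lattice
of rank $\ell$ by $\exp(\alpha)\ge1$ lowers $\hat h^0$ by at most
$\ell(\alpha+\log3)$ \cite[Proposition~2.1]{YT13}.

Suppose that $V$ is normal, and let $g:W\to V$ be flat and projective
of relative dimension $r$, with $W$ integral. The Deligne pairing
$\langle\bar L_0,\ldots,\bar L_r\rangle_{W/V}$ of integrable bundles is
integrable, is nef if the $\bar L_i$ are nef, and commutes with base
change. For integrable $\bar M_i$ on $V$ it satisfies
\begin{equation}\label{eq:deligne}
 \bar L_0\cdots\bar L_r\cdot g^*\bar M_1\cdots g^*\bar M_n
 =\langle\bar L_0,\ldots,\bar L_r\rangle_{W/V}\cdot\bar M_1\cdots\bar M_n .
\end{equation}
See \cite[Theorem~4.1.3 and \S4.6]{YZ26}. In a pairing, $\bar L^{[j]}$
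stands for $j$ copies of $\bar L$.

On any $\BP^r$ we write $\bar H$ for $\CO(1)$ with the nef metric
$\|s\|_v=|s|_v/\max_i|x_i|_v$. Squaring the coordinates has degree
$2^r$ and pulls $\bar H$ back to $2\bar H$, so $\bar H^{r+1}=0$. By the
projection formula \cite[Proposition~4.1.2]{YZ26}, for a surjection
$\psi:V\to\BP^r$ and integrable $\bar L_i$ we get
\begin{equation}\label{eq:zero}
 (\psi^*\bar H)^{r+1}\cdot\bar L_1\cdots\bar L_{n-r}=0 .
\end{equation}

\subsection{Approximation of nef metrics}

A \emph{Weil metric} on an ample bundle $B$ on $Y$ is a metric
$m^{-1}\phi^*\bar H$, where $\phi:Y\to\BP^r$ is a closed immersion
given by sections of $mB$. The sections may be linearly dependent.

\begin{lem}\label{lem:weil}
Every nef metric $\bar B$ on an ample bundle on $Y$ is a limit of Weil
metrics for $\dist$.
\end{lem}

\begin{proof}
\emph{Step 1. Reduction to an ample model.}
Over $k(T)$ we call a model bundle ample if it is ample on the total
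space. Over a number field we ask that it be relatively ample, have a
smooth metric of positive curvature, and stay nef after some twist by
$c<0$. An ample bundle on $Y$ has an ample model, given by a projective
embedding, the Fubini--Study metric, and a twist by $c>0$.

Given $\bar G$ on $Y$, choose $b>0$ with $bB-G$ ample, and an ample
model $\bar E$ of $bB-G$. As $t\downarrow0$, the metrics
\begin{equation}\label{eq:perturb}
 \bar B_t=(\bar B+t\bar G+t\bar E)/(1+tb)
\end{equation}
on $B$ tend to $\bar B$. We use this twice. With $\bar G$ as in the
definition of nefness, it allows us to assume that $\bar B$ is strongly
nef, and hence that it is a nef bundle on a projective model
$\mathcal Y_1$. Next we take $\bar G$ ample on $\mathcal Y_1$. If
$\bar E$ lives on $\mathcal Y_2$, then $\bar B_t$ is ample on the
normalized closure of $Y$ in $\mathcal Y_1\times\mathcal Y_2$, after an
arbitrarily small smoothing of its strictly positive metric
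\cite{Ri68}. So we may assume that $\bar B$ comes from an ample bundle
$\overline{\mathcal B}$ on a normal model $\mathcal Y$.

\smallskip\noindent\emph{Step 2. Choice of the sections.}
Take $m$ large and divisible, so that $m\mathcal B$ is very ample, and
put $\Gamma=H^0(\mathcal Y,m\mathcal B)$. Over $k(T)$, a $k$-basis of
$\Gamma$ exhibits $\bar B$ itself as a Weil metric.

Over a number field, $\Gamma$ has rank $\ell\asymp m^{\dim Y}$. By the
arithmetic Nakai--Moishezon theorem \cite[Theorem~4.2]{Zh95}, it has a
$\BZ$-basis $b_1,\ldots,b_\ell$ of small sections. Let
$t_1,\ldots,t_\ell$ be an orthonormal basis of $\Gamma\otimes\BR$ for the
$L^2$ norm defined by the curvature volume form. By the theorem of Tian
and Bouche \cite{Ti90,Bo90}, $\sum_i\|t_i\|^2\asymp\ell$ uniformly on
$\mathcal Y(\BC)$. Rounding coordinates in the basis $(b_j)$ gives
$s_i\in\Gamma$ with $\|s_i-\ell^2t_i\|_{\sup}\le\ell$. For large $m$ it
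follows that
\[
 1\le\max_i\{\|s_i\|,\|b_i\|\}\le\ell^3\qquad\text{on }\mathcal Y(\BC).
\]
At a finite place this maximum is $1$, since the sections are integral
and generate $m\mathcal B$. The Weil metric defined by the $s_i$ and
$b_i$ is therefore at distance $O(m^{-1}\log m)$ from $\bar B$.
\end{proof}

\section{The height inequality over a curve}\label{sec:curve}
In this section $Y$ is a smooth geometrically integral projective
curve. We construct a base twist of square zero and insert it in
Siu's inequality.

\subsection{Choosing a pencil}

\begin{lem}\label{lem:pencil}
Let $Y\subset\BP^r$, and let $S$ be a finite set of places of $K$, none
of them real. For all sufficiently large and divisible $m$ there are
forms $P_0,P_1\in K[x_0,\ldots,x_r]$ of degree $m$ such that, for
$v\in S$, the function
\[
 \rho_v=\frac{\max(|P_0|_v,|P_1|_v)}{\max_i|x_i|_v^m}
 \qquad\text{on }Y_v^{\rm an}
\]
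equals $1$ if $v$ is finite, and satisfies $m^{-2}<\rho_v<m^2$ if $v$
is complex. Here $\BC$ has its usual absolute value.
\end{lem}

\begin{proof}
Each condition is open in the coefficients of $P_0,P_1$ over $K_v$.
By weak approximation we may treat one place at a time, with
coefficients in $K_v$.

\smallskip\noindent\emph{Finite places.}
The closure of $Y$ in $\BP^r_{\CO_v}$ has a special fiber of dimension
one. By homogeneous prime avoidance, there are two forms over the
residue field with no common zero on this fiber. We raise them to
powers of degree $m$ and lift them to $\CO_v$.

\smallskip\noindent\emph{Complex places.}
Take $P_j=\sum_ic_{ji}x_i^m$, with the $c_{ji}$ independent and
uniformly distributed in the unit disc. Then $\rho_v\le r+1<m^2$.
Let $Y_i\subset Y(\BC)$ be the compact set on which $|x_i|$ is the
largest coordinate. In the chart $x_i=1$ it lies in the closed unit
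polydisc, where $P_0,P_1$ are $(r+1)m$-Lipschitz for the maximum norm.
Since $Y(\BC)$ is a real surface, $Y_i$ contains an $m^{-3}$-net of
$O(m^6)$ points.

At a given point of this net, $P_j$ is the sum of $c_{ji}$ and a
quantity independent of $c_{ji}$. Thus $|P_j|\le\delta$ has probability
at most $\delta^2$, and $\max(|P_0|,|P_1|)\le(r+2)m^{-2}$ has
probability $O(m^{-8})$. The sum of these probabilities over the nets of
$Y_0,\ldots,Y_r$ is $O(m^{-2})$. For large $m$ some choice of the
$c_{ji}$ therefore gives $\rho_v>(r+2)m^{-2}$ at every net point. The
Lipschitz bound then gives $\rho_v>m^{-2}$ everywhere.
\end{proof}

\subsection{A base twist of square zero}

In the next proposition $X$ is a geometrically integral projective
variety of dimension $d$, possibly singular, and $f:X\to Y$ is
surjective.

\begin{prop}\label{prop:curve}
Let $\bar L=\bar M-f^*\bar N$, where $\bar M$ is a nef model metric and
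$\bar N$ is a Weil metric. If $L$ is ample, then for every nef
$\bar A_0$ on $X$,
\[
 (A_0^d)\,\bar L^{d+1}\le(d+1)\,(L^d)\,(\bar L\cdot\bar A_0^d).
\]
\end{prop}

\begin{proof}
Over a number field we may adjoin $\sqrt{-1}$, since this multiplies
both sides by the degree of the extension. Write
$\bar N=q\bar H|_Y$ with $Y\subset\BP^r$ and $q\in\BQ_{>0}$. As $L$ is
ample, the model of $\bar L$ is relatively ample outside a nonempty
finite set $S$ of places, which we take to contain the archimedean ones.

\smallskip\noindent\emph{Step 1. Changing the twist.}
The forms of Lemma~\ref{lem:pencil} have no common zero on $Y$, so they
define a surjection $\psi:Y\to\BP^1$. Put
\[
 \bar U=\frac qm\,f^*\psi^*\bar H .
\]
This is a nef metric on $f^*N$. It agrees with $f^*\bar N$ at the finite
places of $S$, and differs from it by $O(m^{-1}\log m)$ at infinity.

Let $\bar M'$ be the model metric on $M$ equal to $\bar L+\bar U$ at all
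finite places and to $\bar M$ at infinity. At the places of $S$ it
equals $\bar M$. Outside $S$ it is a sum of two semipositive metrics.
Hence it is semipositive everywhere. Its heights are bounded below
because $M=L+f^*N$ is ample, so $\bar M'(c)$ is nef for all large $c$.
The metric $\bar L'=\bar M'-\bar U$ agrees with $\bar L$ at all finite
places, and
\begin{equation}\label{eq:close}
 \dist(\bar L,\bar L')=O(m^{-1}\log m).
\end{equation}

\smallskip\noindent\emph{Step 2. The inequality for $\bar L'$.}
By \eqref{eq:zero}, every intersection number containing $\bar U^2$
vanishes. For large $c$, Siu's inequality therefore reads
\[
 \avol(\bar L'(c))\ge\bigl(\bar M'(c)-\bar U\bigr)^{d+1}
 =(\bar L')^{d+1}+(d+1)\,c\,L^d .
\]
By \eqref{eq:rescale}, the last expression bounds $\avol(\bar L'(c))$
from below for every $c\in\BQ$. The volume is thus positive as soon as
$c>c_0:=-(\bar L')^{d+1}/((d+1)L^d)$, and then
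\[
 0\le\bar L'(c)\cdot\bar A_0^d=\bar L'\cdot\bar A_0^d+c\,A_0^d .
\]
Letting $c\downarrow c_0$ gives the asserted inequality for $\bar L'$.

\smallskip\noindent\emph{Step 3. Passage to $\bar L$.}
For large $c$, both $\bar L'=\bar M'(c)-\bar U(c)$ and $\bar L$ are
differences of nef metrics on the fixed bundles $M$ and $f^*N$. By
\eqref{eq:continuity} and \eqref{eq:close} we may let $m\to\infty$.
\end{proof}

\section{The height inequality over a polarized base}\label{sec:base}
We apply Proposition~\ref{prop:curve} to the curve sections whose
parameters have height zero. The two lemmas below convert the result
into an inequality on $X$.

\subsection{Hyperplanes of height zero}

\begin{lem}\label{lem:small}
Let $V$ be an integral projective variety of dimension $n$. Let
$\bar P$ be nef on $V$ with $\bar P^{n+1}=0$, and let $\bar D$ be
integrable. If $h_{\bar P}=0$ and $h_{\bar D}\ge0$ on a Zariski dense
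subset of $V(\bar K)$, then $\bar D\cdot\bar P^n\ge0$.
\end{lem}

\begin{proof}
Otherwise $\bar D(c)\cdot\bar P^n<0$ for some $c>0$. Write
$\bar D(c)=\bar D_1-\bar D_2$ with $\bar D_1,\bar D_2$ nef. For small
rational $t>0$, \eqref{eq:siu} applied to $\bar P+t\bar D_2$ and
$t\bar D_1$ gives
\[
 \avol(\bar P-t\bar D(c))\ge-(n+1)\,t\,\bar D(c)\cdot\bar P^n+O(t^2)>0 .
\]
So $\bar P-t\bar D(c)$ has nonnegative height on a dense open set.
But its height is negative on the given dense subset.
\end{proof}

Let $I\subset\BP^p_x\times\BP^p_z$ be the universal hyperplane, the
divisor of $\sigma=\sum_ix_iz_i$. It is a $\BP^{p-1}$-bundle over
$\BP^p_x$. We write $\bar H_x,\bar H_z$ for the bundles $\bar H$ of the
two factors and put
\[
 \bar R=\langle\bar H_z^{[p]}\rangle_{I/\BP^p_x}.
\]

\begin{lem}\label{lem:ronkin}
The bundle $\bar R$ is a nef metric on $\CO(1)$. It equals $\bar H_x$
over $k(T)$, and $\dist(\bar R,\bar H_x)\le[K:\BQ]\log(p+1)$ over a
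number field.
\end{lem}

\begin{proof}
It is nef as a pairing of nef bundles. All the data are defined over
$\BZ$ or $k$, and we compute there. The line
$\langle\bar H^{[p+1]}\rangle$ on $\Spec\BZ$ or $\Spec k$ is trivial, in
the first case because its degree is zero. Hence
\[
 \langle\bar H_x+\bar H_z,\bar H_z^{[p]}\rangle_{\BP^p_x\times\BP^p_z/\BP^p_x}
 =\bar H_x .
\]
As $I$ is flat over $\BP^p_x$, the section $\sigma$ identifies the
underlying model bundle with that of $\bar R$. By the induction formula
for the Deligne metric (\cite[\S4.2]{YZ26}, \cite{CT09}), the two
logarithmic norms at a complex point $x$ differ by
$\int\log\|\sigma(x,\cdot)\|\,c_1(\bar H_z)^p$. If $\max_i|x_i|=1$, this
integral is the mean of $\log|\sum_ix_iz_i|$ over the torus
$|z_0|=\cdots=|z_p|=1$. The mean is at most $\log(p+1)$. It is
nonnegative by Jensen's formula in a variable $z_i$ with $|x_i|=1$.
\end{proof}

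\subsection{Restriction to curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $Q\cdot(f^*\bar B)^e\ge0$, where $Q$ is the formal
combination of products of $d+1$ adelic line bundles
\[
 Q=(d+1)\frac{v_B(L)}{v_B(A_0)}\,\bar L\cdot\bar A_0^d-\bar L^{d+1}.
\]
Note that $Q$ is unchanged when we rescale $B$.

\smallskip\noindent\emph{Step 1. Reduction to Weil metrics.}
Let $\bar G$ be as in the definition of relative nefness. The number
$Q\cdot(f^*\bar B)^e$ is polynomial in $\bar L$, so it is enough to treat
$\bar L+t(\bar G+\bar A_0)$ for rational $t>0$. We may thus assume that
$L$ is ample on $X_C$, and that $\bar L=\bar M-f^*\bar N$ with
$\bar M,\bar N$ nef and $N$ ample. A second perturbation by a small
multiple of a nef bundle makes $\bar M$ strongly nef.

We now keep the underlying bundles fixed. By \eqref{eq:continuity} and
Lemma~\ref{lem:weil}, we may assume that $\bar M$ is a nef model metric
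and that $\bar N$ and $\bar B$ are Weil metrics. If $e=0$,
Proposition~\ref{prop:curve} finishes the proof. Let $e\ge1$, and
rescale $\bar B$ so that $\bar B=\bar H|_Y$ for an embedding
$Y\subset\BP^r$.

\smallskip\noindent\emph{Step 2. The family of curve sections.}
Let $\nu:Y\to\BP^p_x$ be given by all monomials of degree $m$, so that
\[
 \nu^*\bar H_x=m\bar B,\qquad p+1=\binom{m+r}{r}.
\]
Put $\Lambda=(\BP^p_z)^e$. A point $\lambda\in\Lambda$ is a tuple of $e$
hyperplanes. They cut out a subscheme $C_\lambda\subset Y$, whose
inverse image in $X$ we call $X_\lambda$. The $X_\lambda$ are the fibers
over $\Lambda$ of $Z=Z_e$, where
\[
 Z_0=X,\qquad Z_j=Z_{j-1}\times_{\BP^p_x}I .
\]
Each $Z_j$ is a $\BP^{p-1}$-bundle over $Z_{j-1}$, hence smooth and
integral.

Take $m$ large and divisible. The $e$ sections defining $C$ then have
powers that are sections of $mB$, and these are restrictions of forms
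of degree $m$. They give a geometric point $\lambda$ of $\Lambda$ for
which $X_\lambda$ has the same support as $X_C$, so $L$ is ample on this
$X_\lambda$. Ampleness is an open condition in a proper family
\cite[Tag~0D2S]{Stacks}. By Bertini's theorem, a general $C_\lambda$ is
a smooth geometrically integral curve, and it meets a fixed dense open
over which $f$ has geometrically integral fibers. Then $X_\lambda$ is
geometrically integral, because $f$ is flat. We choose a dense open
$\Lambda^\circ\subset\Lambda$ over which all these properties hold and
$Z$ is flat.

Let $\Sigma\subset\Lambda^\circ(\bar K)$ be the set of points all of
whose coordinates are roots of unity. It is Zariski dense. For
$\lambda\in\Sigma$, the field $K(\lambda)$ is a number field or a
constant extension of $k(T)$. On $X_\lambda$ the degrees of $L$ and
$A_0$ are $m^ev_B(L)$ and $m^ev_B(A_0)$. Proposition~\ref{prop:curve}
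for $X_\lambda\to C_\lambda$ therefore says that
\begin{equation}\label{eq:fibers}
 Q|_{X_\lambda}\ge0\qquad(\lambda\in\Sigma).
\end{equation}

\smallskip\noindent\emph{Step 3. The inequality on $Z$.}
Let $\bar H_j$ be the pullback of $\bar H$ from the $j$th factor of
$\Lambda$. Put $\bar P=\sum_j\bar H_j$ and $n=ep=\dim\Lambda$. Then
$h_{\bar P}=0$ on $\Sigma$. Every monomial of $\bar P^{n+1}$ contains
some $\bar H_j^{p+1}$, so $\bar P^{n+1}=0$ by \eqref{eq:zero}.

By flattening \cite[Tag~081R]{Stacks} there is a normal projective
modification $\Lambda'\to\Lambda$, an isomorphism over $\Lambda^\circ$,
over which the strict transform $Z'$ of $Z$ is flat. Passing to
$\Lambda'$ and $Z'$ changes no intersection number. Let
$\bar D=\langle Q\rangle_{Z'/\Lambda'}$ be obtained by replacing the two
products in $Q$ by Deligne pairings. By base change, \eqref{eq:fibers}
means that $h_{\bar D}\ge0$ on $\Sigma$. Lemma~\ref{lem:small},
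\eqref{eq:deligne} and \eqref{eq:zero} give, in this order,
\[
 0\le\bar D\cdot\bar P^n=Q\cdot\bar P^n
 =\frac{n!}{(p!)^e}\;Q\cdot\bar H_1^p\cdots\bar H_e^p ,
\]
where the last two numbers are computed on $Z$.

\smallskip\noindent\emph{Step 4. Descent to $X$.}
The map $Z_j\to Z_{j-1}$ is a base change of $I\to\BP^p_x$, so the
pairing $\langle\bar H_j^{[p]}\rangle_{Z_j/Z_{j-1}}$ is the pullback of
$\bar R$. Applying \eqref{eq:deligne} for $j=e,\ldots,1$, we obtain
\[
 Q\cdot(f^*\nu^*\bar R)^e=Q\cdot\bar H_1^p\cdots\bar H_e^p\ge0 .
\]
By Lemma~\ref{lem:ronkin}, $m^{-1}\nu^*\bar R$ is a nef metric on $B$
whose distance from $\bar B$ is $O(m^{-1}\log(p+1))=O(m^{-1}\log m)$.
We divide by $m^e$ and let $m\to\infty$. By \eqref{eq:continuity} this
gives $Q\cdot(f^*\bar B)^e\ge0$.
\end{proof}

\end{document}
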